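\documentclass[a4paper,10pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{ex}[defin]{Example}
\newtheorem{rem}[defin]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{conj}[defin]{Conjecture}

\newcommand{\cP}{{\mathcal P}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\pp}{\mathbb{P}}

\title[An Elementary Counterexample to Wachspress' Conjecture]
{A Symmetric Polycon and an Elementary Counterexample to Wachspress' Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary: 14P10, 14P25}

\begin{document}

\begin{abstract}
A polycon is a plane region whose sides are arcs of lines and conics. Wachspress
conjectured that a regular polycon is disjoint from its adjoint curve. Br\"user
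recently refuted this with a polycon bounded by three ellipses, which he verified
with the help of computer algebra. We give a new example, again nodal and bounded
by three ellipses, with a short proof that can be checked by hand.

The conics are cofactors of a symmetric $3\times3$ matrix with single-digit
coefficients, and the adjoint is its determinant. Regularity is read off from the
values of $\max(x,y)$ on the conics, and the adjoint vanishes at the interior point
$(1,1)$ because the rows of the matrix sum to zero there. Changing one coefficient
gives a counterexample with two straight and two curved sides.
\end{abstract}
\maketitle

\section{Introduction}

Wachspress \cite{Wachspress1975} constructed rational finite element bases on
\emph{polycons}, that is, on regions bounded by arcs of lines and conics. The basis
functions share a denominator, whose zero set is called the \emph{adjoint} curve.
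They are therefore only useful if this curve stays away from the region.
\emph{Wachspress' Conjecture} \cite{Wachspress1980} predicts that it does whenever
the polycon is regular.

The prediction is correct for convex polygons. Kohn et al.\ \cite{KohnEtAl} also
confirmed it for 33 of the 44 topological types in their catalog of triples of
ellipses. Br\"user \cite[Example 2.10, Theorem 2.11]{Brueser} then found a
counterexample bounded by three ellipses. His is the only earlier disproof that we
know of. It uses \texttt{Macaulay2} to intersect the conics and to compute the
adjoint, a cubic with coefficients of up to six digits. Regularity is then
established by parametrizing each ellipse, locating the intersection points in
these parametrizations, and testing sample points.

We simplify the proof by choosing a different example. Two of its ingredients come
from \cite{Brueser}. One is the general shape, with one side bulging outwards and
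two bulging inwards. The other is the observation in \cite[\S4.2]{Brueser}, which
builds on Dixon's classical construction \cite{Dixon}, that three boundary conics
and their adjoint arise as the off-diagonal cofactors and the determinant of a
symmetric matrix. We need only the easy direction of this correspondence and prove
it directly. What is new here is the matrix itself and the proof of regularity,
which takes place in a chart where two vertices lie at infinity and the polycon
becomes a strip. The only result from algebraic geometry used in the proof is
B\'ezout's theorem.

\subsection{Outline of the Article}

Section~\ref{sec:polycons} fixes the terminology, states the example
(Example~\ref{ex:main} and Figure~\ref{fig:main}), and proves that it violates the
conjecture (Theorem~\ref{thm:main}). The section ends with a variant that has two
straight sides (Proposition~\ref{prop:lines}). Appendix~\ref{app:origin} explains
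the choice of coefficients and is not needed for the proofs.

\section{Polycons, Adjoints, and Wachspress' Conjecture}\label{sec:polycons}

\subsection{Polycons and their Adjoints}

Our conventions are those of \cite[\S2.1]{Brueser}. Curves lie in the complex
projective plane $\pp^2$, the zero set of a form $f$ is written $\cV(f)$, and
indices are read cyclically.

\begin{defin}[Polycon]
A \emph{polycon} $\cP$ is given by $n\geq2$ reduced curves $C_1,\dots,C_n$ of
degree at most two and points $v_{12},\dots,v_{n1}$. The point $v_{i,i+1}$ must be
a transversal intersection of $C_i$ and $C_{i+1}$ that lies on none of the other
curves. These points are the \emph{vertices} of $\cP$, along with the singular
point of any $C_i$ that is a pair of lines. We put $C_\cP=C_1\cup\dots\cup C_n$.

A \emph{real polycon} has real curves and vertices, and comes with two further
pieces of data. The first is a \emph{side} for each $i$, that is, an arc of
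$C_i(\R)$ from $v_{i-1,i}$ to $v_{i,i+1}$. The second is a closed semi-algebraic
set $\cP_{\geq0}\subset\pp^2(\R)$ whose boundary $\partial\cP$ is the union of the
sides and whose interior $\cP_{>0}$ has simply connected components.
\end{defin}

\begin{defin}[Nodal and regular polycons]
The singular points of $C_\cP$ other than the vertices are called \emph{residual}.
We call $\cP$ \emph{nodal} if $C_\cP$ has only nodes as singularities. We call a
real polycon \emph{regular} if $\partial\cP$ contains no residual point and
$C_\cP\cap\cP_{>0}=\emptyset$.
\end{defin}

\begin{defin}[Adjoint]
The \emph{adjoint} of a nodal polycon $\cP$ is the curve of degree
$\deg(C_\cP)-3$ through all residual points.
\end{defin}

There is always exactly one such curve \cite[Proposition 2.2]{KohnEtAl}. For our
example we will see this directly. Adjoints are also defined without the nodality
assumption, but we will not need that generality.

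\subsection{Wachspress' Conjecture}

\begin{conj}[{\cite{Wachspress1980}, \cite[Conjecture 3.4]{KohnEtAl}}]
\label{conj:W}
The adjoint of a regular real polycon $\cP$ has no point in $\cP_{\geq0}$.
\end{conj}

\begin{ex}\label{ex:main}
In homogeneous coordinates $(x:y:z)$ let
\[
 M=\begin{pmatrix}
 8z-3x-3y & -y & -x\\
 -y & 3x-y & -z\\
 -x & -z & 3y-x
 \end{pmatrix},
 \qquad \alpha=\det(M).
\]
The cofactors of $M$ in the positions $(2,3)$, $(1,3)$ and $(1,2)$ are, in this
order,
\[
 c_1=(3z-x)(3z-y)-z^2,\qquad c_2=3x^2+y(z-x),\qquad c_3=3y^2+x(z-y).
\]
We take the conics $C_i=\cV(c_i)$ and the vertices
\[
 v_{12}=(0:1:0),\qquad v_{23}=(0:0:1),\qquad v_{31}=(1:0:0).
\]
In the chart $z=1$, the region is the one between the lower left branch of the
hyperbola $C_1$ and the two arcs $C_2\cap\{0\leq x<1\}$ and
$C_3\cap\{0\leq y<1\}$; see Figure~\ref{fig:main}.
\end{ex}

\begin{figure}[ht]
\centering
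\begin{tikzpicture}[scale=0.7]
 \fill[orange!30]
   plot[domain=1.946:-1.946,samples=60] ({3-exp(\x)},{3-exp(-(\x))})
   -- plot[domain=0.6667:0,samples=30] ({\x},{3*(\x)*(\x)/((\x)-1)})
   -- plot[domain=0:0.6667,samples=30] ({3*(\x)*(\x)/((\x)-1)},{\x}) -- cycle;
 \draw[dashed,gray] (-4,0)--(0,0)--(0,-4);
 \draw[dashed,gray] (-4,3)--(3,3)--(3,-4);
 \draw[very thick] plot[domain=-1.946:1.946,samples=60]
   ({3-exp(\x)},{3-exp(-(\x))});
 \draw[very thick] plot[domain=0:0.6667,samples=30]
   ({\x},{3*(\x)*(\x)/((\x)-1)});
 \draw[very thick] plot[domain=0:0.6667,samples=30]
   ({3*(\x)*(\x)/((\x)-1)},{\x});
 \draw plot[domain=-2:0,samples=30] ({\x},{3*(\x)*(\x)/((\x)-1)});
 \draw plot[domain=-2:0,samples=30] ({3*(\x)*(\x)/((\x)-1)},{\x});
 \draw plot[domain=0.6:1.6667,samples=20] ({3+(\x)},{3+1/(\x)});
 \draw[violet,thick] plot[smooth cycle] coordinates
   {(0.571,0.571) (0.731,0.537) (0.944,0.628) (1.067,0.807)
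    (1,1) (0.807,1.067) (0.628,0.944) (0.537,0.731)};
 \fill (0,0) circle (2pt);
 \fill[violet] (1,1) circle (2pt);
 \node at (1.5,1.35) {\footnotesize $(1,1)$};
 \node at (2.4,2.3) {$\sigma_1$};
 \node at (1.05,-2.8) {$\sigma_2$};
 \node at (-2.8,1.0) {$\sigma_3$};
\end{tikzpicture}
\caption{The polycon of Example~\ref{ex:main} in the chart $z=1$, with the part of
its adjoint that lies inside it (violet). The dashed curves are $\max(x,y)=0$ and
$\max(x,y)=3$.}
\label{fig:main}
\end{figure}

\begin{thm}\label{thm:main}
Conjecture~\ref{conj:W} is false. More precisely, Example~\ref{ex:main} defines a
nodal and regular real polycon $\cP$, which in a suitable affine chart is a compact
region bounded by three ellipses. Its adjoint is $\cV(\alpha)$, and $\alpha$ changes
sign at the point $(1:1:1)\in\cP_{>0}$.
\end{thm}

\begin{proof}
Exchanging $x$ and $y$ fixes $C_1$ and swaps $C_2$ with $C_3$. Each $c_i$ has the
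form $l_1l_2+kl_3^2$ with $k\neq0$ and independent linear forms $l_1,l_2,l_3$, so
the conics are smooth. In the chart $z=1$ they are
\[
 C_1=\Bigl\{\Bigl(3-s,\,3-\frac1s\Bigr)\Bigm| s\neq0\Bigr\},\qquad
 C_2=\Bigl\{\Bigl(t,\,\frac{3t^2}{t-1}\Bigr)\Bigm| t\neq1\Bigr\},
\]
and the mirror image of $C_2$.

\smallskip
\emph{Step 1: The polycon is nodal.} By B\'ezout's theorem it suffices to show that
any two of the conics meet in four distinct points and that no point lies on all
three.

On the line $z=0$, the conics $C_1$ and $C_2$ share only $v_{12}$. Their other
common points correspond to the roots of
\[
 s\cdot c_2(3-s,\,3-1/s,\,1)=s(3s^2-15s+20)+2.
\]
This cubic is positive for $s\geq0$, since $15^2<4\cdot3\cdot20$, and its derivative
is positive for $s\leq0$. So it has one simple negative root and two non-real
conjugate roots. This settles $C_1\cap C_2$, and by symmetry $C_1\cap C_3$.

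For the last pair we use $c_2-c_3=(x-y)(3x+3y-z)$. On the line $x=y$ we have
$c_2=x(2x+z)$. This gives the points $v_{23}$ and $(1:1:-2)$, where $c_1$ equals $8$
and $45$. On the line $z=3(x+y)$ we have $c_2=3(x+y)^2-4xy$, which gives two
non-real points. They satisfy $z^2=12xy\neq0$, and hence $c_1=xy+7z^2=85xy\neq0$.
Thus $\cP$ is a nodal polycon, with six residual points on each conic.

\smallskip
\emph{Step 2: The polycon is regular.} We work in the real chart $z=1$ and put
\[
 d=x-y,\qquad m=\max(x,y).
\]
The map $(x,y)\mapsto(d,m)$ is a homeomorphism of $\R^2$. The parametrizations
above give the following values of $m$, where the last line uses
$3t^2/(t-1)>3t$ for $t>1$:
\begin{equation}\label{eq:table}
\begin{array}{lll}
 \text{on } C_1: & 2\leq m<3 & \text{for } s>0,\\
                 & m>3       & \text{for } s<0;\\[3pt]
 \text{on } C_2: & m<0       & \text{for } t<0,\\
                 & 0\leq m<1 & \text{for } 0\leq t<1,\\
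                 & m>3       & \text{for } t>1.
\end{array}
\end{equation}
By symmetry the values on $C_3$ are the same as on $C_2$. Let $\sigma_i$ be the
part of $C_i$ on which $0\leq m\leq3$. It is the arc $s>0$ for $i=1$ and the arc
$0\leq t<1$ for $i=2,3$.

Along $\sigma_1$ the function $d=1/s-s$ decreases strictly from $+\infty$ to
$-\infty$. Along $\sigma_2$ the function $d=t+3t^2/(1-t)$ increases strictly from
$0$ to $+\infty$, and along $\sigma_3$ it decreases from $0$ to $-\infty$. The last
two arcs therefore meet only in $v_{23}$. In the coordinates $(d,m)$, the curves
$\sigma_2\cup\sigma_3$ and $\sigma_1$ are thus the graphs of continuous
semi-algebraic functions
\[
 g\colon\R\to[0,1)\qquad\text{and}\qquad h\colon\R\to[2,3).
\]
Let $S=\{g(d)\leq m\leq h(d)\}$ be the strip between them, and let $\cP_{\geq0}$ be
its closure in $\pp^2(\R)$. As $\max(x,y)$ is bounded on $S$, the only points added
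at infinity are $v_{12}$ and $v_{31}$. The closure of $\sigma_i$ is an arc from
$v_{i-1,i}$ to $v_{i,i+1}$, and we take it as the $i$-th side. The three sides form
the boundary of $\cP_{\geq0}$, and the interior is the open strip, which is
homeomorphic to $\R^2$. So $\cP$ is a real polycon.

Since $0\leq m\leq3$ on $S$, we have $C_i\cap S=\sigma_i$. Hence no conic meets
$\cP_{>0}$, and the only points of $\partial\cP$ on two conics are the vertices.
This is regularity.

\smallskip
\emph{Step 3: The adjoint is $\cV(\alpha)$.} Let $\{i,j,k\}=\{1,2,3\}$, and let
$p\in C_j\cap C_k$ be a point with $\alpha(p)\neq0$. The off-diagonal entries in
row and column $i$ of $M^{-1}$ are $c_j/\alpha$ and $c_k/\alpha$, and they vanish
at $p$. The inverse of a block diagonal matrix is block diagonal, so the
off-diagonal entries in row $i$ of $M$ vanish at $p$ too. Up to sign these entries
are two of the coordinates, and their common zero is the vertex on $C_j$ and $C_k$.
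Hence $\alpha$ vanishes at every residual point.

To see uniqueness, note that $\alpha(v_{23})=-8\neq0$. If $\beta$ is any cubic form
vanishing at the residual points, then some $\beta-\lambda\alpha$ vanishes at
$v_{23}$ as well. It then has seven zeros on each of $C_2$ and $C_3$. By B\'ezout's
theorem it is divisible by the quartic $c_2c_3$, so it is zero.

\smallskip
\emph{Step 4: The adjoint meets the interior.} The point $(1,1)$ has $m=1$, so it
lies in the open strip $\cP_{>0}$. The matrix
\[
 M(1,1,1)=\begin{pmatrix}2&-1&-1\\-1&2&-1\\-1&-1&2\end{pmatrix}
\]
has row sums zero. Hence $\alpha(1,1,1)=0$, and the conjecture fails. The sign does
change at this point, because
\begin{equation}\label{eq:diag}
 \alpha(u,u,1)=(8-6u)(4u^2-1)-2u^2(2u+1)=2(2u+1)(7u-4)(1-u).
\end{equation}

Finally, consider the line $x+y=6z$. On it, $c_1=-(3z-x)^2-z^2$ and
$6c_2=18x^2-5xy+y^2$ are definite forms, and by symmetry so is $c_3$. The line also
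misses $\cP_{\geq0}$, since it contains no vertex and $x+y<6$ on $S$. In the affine
chart complementary to this line, the conics are therefore ellipses and
$\cP_{\geq0}$ is compact.
\end{proof}

\begin{rem}
The adjoint is trapped inside the polycon, as it is in \cite{Brueser}. Indeed,
\eqref{eq:diag} shows that $\alpha$ is negative at $(0,0)\in C_2\cap C_3$ and at
$(2,2)\in C_1$, so $\cV(\alpha)$ contains none of the conics. By B\'ezout's theorem
it meets them only in the residual points, and hence $\alpha<0$ on the affine part
of $\partial\cP$. On the other hand, $\alpha(u,u,1)>0$ for $4/7<u<1$. The real
points of the adjoint thus separate this segment from $\partial\cP$.
\end{rem}

\subsection{A Counterexample with Two Straight Sides}

The upper left entry of $M$ does not enter $c_2$ or $c_3$. We may therefore use it
to degenerate $C_1$ while keeping the other two conics.

\begin{prop}\label{prop:lines}
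The lines $y=3z$ and $x=3z$ and the conics $C_2$ and $C_3$ bound a nodal and regular
real polycon with four sides whose adjoint meets its interior.
\end{prop}

\begin{proof}
Replace $8z$ by $9z$ in $M$, and call the new determinant $\alpha'$. The cofactor
$c_1$ becomes $c_1'=(3z-x)(3z-y)$, and $(3:3:1)$ becomes a fourth vertex. It lies on
neither $C_2$ nor $C_3$. We go through the proof of Theorem~\ref{thm:main} again.

In Step 1, the form $c_2$ restricts to $z(27z-2y)$ on $x=3z$ and to $3(x^2-xz+z^2)$
on $y=3z$, which gives four distinct intersection points. At the points of
$C_2\cap C_3$, the form $c_1'$ takes the non-zero values $9$, $49$ and $97xy$.

In Step 2, we have $m\geq3$ on both lines. The set $\{m=3\}$ is the union of the two
straight sides, and it replaces $\sigma_1$. The argument then applies with $h=3$.

Step 3 is unchanged, except that $\alpha'(v_{23})=-9$. Finally,
\[
 \alpha'(u,u,1)=(2u+1)(-14u^2+24u-9)
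\]
is positive at $u=1$ and negative at $u=2$. The segment from $(1,1)$ to $(2,2)$
lies in the interior, and it contains a zero of $\alpha'$.
\end{proof}

\appendix

\section{A Note on the Choice of the Matrix}\label{app:origin}

Step 3 shows that the vertices are the common zeros of pairs of off-diagonal
entries of $M$. Taking these entries to be $-x,-y,-z$ therefore puts the vertices
at the coordinate points. If we also ask for symmetry in $x$ and $y$, a simple
family to try is
\[
 \begin{pmatrix}
 az-b(x+y) & -y & -x\\
 -y & nx-y & -z\\
 -x & -z & ny-x
 \end{pmatrix}.
\]
In the chart $z=1$, the conics $C_2$ and $C_3$ are then graphs of rational
functions, and $C_1$ is given by $(b-x)(b-y)=b^2-a$. The rows sum to zero at
$(1,1,1)$ exactly when $n=3$ and $a=2b+2$. For $C_1$ to have a lower left branch we
need $b^2>a$. The smallest positive integer with $b^2>2b+2$ is $b=3$, and this
choice is Example~\ref{ex:main}.

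\end{document}
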